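\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{defn}{Definition}

\newcommand{\Tow}{\operatorname{Tow}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{New Bounds for Wickets in 3-uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many edges can a linear 3-uniform hypergraph on $n$ vertices have if it contains no {\em wicket}, that is, no three rows and two columns of a $3\times3$ array? Solymosi showed that the answer is $o(n^2)$, and the best constructions so far had about $n^{1.56}$ edges. We improve both bounds: for large $n$ the maximum is at least $n^{1.726}$ and at most $n^2e^{-\varepsilon\log^*n}$, where $\varepsilon>0$ is an absolute constant. The upper bound is proved without a removal lemma. The construction has no nine vertices spanning five edges, and it shows that any power saving for wickets would imply an exponential bound for cap sets.
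\end{abstract}

\maketitle

\section{Introduction}

In this note we improve the upper and the lower bound in a Tur\'an problem of Gy\'arf\'as and S\'ark\"ozy. We begin with the definitions and with what is known. All hypergraphs are 3-uniform.

\begin{defn}
A hypergraph is linear if no pair of vertices lies in two edges. For a linear hypergraph $F$, we write $ex_L(n,F)$ for the largest number of edges in a linear hypergraph on $n$ vertices with no copy of $F$.
\end{defn}

The basic example is the {\em triangle}, or $(6,3)$-configuration: three edges meeting pairwise in three different vertices. Ruzsa and Szemer\'edi \cite{RSz} proved that its Tur\'an number is $o(n^2)$ and at least $n^{2-o(1)}$. The best upper bound, $n^2e^{-\Omega(\log^*n)}$, comes from Fox's proof of the removal lemma \cite{Fox}. Here $\Tow(0)=1$, $\Tow(k+1)=2^{\Tow(k)}$, and $\log^*n$ is the least $k$ with $\Tow(k)\ge n$.

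\begin{defn}
The wicket, $W$, has nine vertices arranged in a $3\times3$ array. Its five edges are the three rows and two of the columns.
\end{defn}

The wicket was the case left open by Gy\'arf\'as and S\'ark\"ozy \cite{GyS} in their study of configurations with at most five edges. Solymosi \cite{So} gave two proofs that $ex_L(n,W)=o(n^2)$, and raised the question of whether such strong tools as he used are necessary. One proof relies on hypergraph removal. The other applies the Ruzsa--Szemer\'edi theorem twice, and the tiny constant produced by the first application is the density in the second. No rate is stated in \cite{So}. With Fox's bound inserted, the latter proof gives $n^2e^{-\Omega(\log^*\log^*n)}$.

From below, F\"uhrer and Solymosi \cite{FS} used cap sets to improve the bound $\Omega(n^{3/2})$ of \cite{GyS} to $n^{1.544}$. They also observed that a subset of $\{1,\dots,n\}$ with no nontrivial solution of Ruzsa's equation $3x+y=2z+2w$ gives a wicket-free hypergraph. The sets found recently by Hametner and Solymosi \cite{HS} thus raise the exponent to $1.5608\ldots$. One reason for the interest in the exponent is the following conjecture.

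\begin{conj}[Gowers and Long \cite{GL}]\label{GLconj}
For some $\theta>0$, every linear hypergraph on $n$ vertices in which no nine vertices span five edges has $O(n^{2-\theta})$ edges.
\end{conj}

For six edges on nine vertices there is no such power saving, as Kong, Shangguan and Wang \cite{KSW} have shown.

\section{The Main Results}

Our first theorem removes one of the two iterated logarithms. It brings the upper bound for wickets to the form of the best bound known for triangles.

\begin{thm}\label{Upper}
There is an absolute constant $M$ with the following property. Let $0<\delta\le1$ and $T=\Tow(\lceil M\ln(2/\delta)\rceil)$. If $n\ge T$, then every linear hypergraph with $n$ vertices and at least $\delta n^2$ edges contains at least $n^4/T$ wickets. Consequently, for some $\varepsilon>0$ and all large $n$,
\[
ex_L(n,W)\le n^2e^{-\varepsilon\log^*n}.
\]
\end{thm}

A {\em cap set} is a set $\mathcal C\subseteq\F_3^d$ in which $x+y+z=0$ only if $x=y=z$. Let $\Gamma$ be the supremum of $|\mathcal C|^{1/d}$ over all $d\geq 1$ and all cap sets $\mathcal C\subseteq\F_3^d$. It is known that $\Gamma\ge2.2202$ \cite{RP} and that $\Gamma<2.756$ \cite{EG}. The exponent obtained in \cite{FS} is $1+\frac34\log_3\Gamma$. We remove the factor $\frac34$.

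\begin{thm}\label{Lower}
Let $\alpha<1+\log_3\Gamma$. For all large $n$ there is a 3-partite linear hypergraph with $n$ vertices and at least $n^\alpha$ edges that contains no wicket and no triangle. In particular, for all large $n$,
\[
ex_L(n,W)\ge n^{1.726}.
\]
\end{thm}

Both proofs describe a wicket by its two columns. Let $H$ be a 3-partite linear hypergraph with vertex classes $A,B,C$, and write its edges as triples $(a,b,c)\in A\times B\times C$. For vertices $u,v$ in different classes, $u\sim v$ means that some edge contains both.

\begin{defn}
An ordered pair of edges $P=(a,b,c)$, $Q=(a',b',c')$ is linked if $a\sim b'$, $b\sim c'$ and $c\sim a'$.
\end{defn}

\begin{lem}\label{Linked}
If $(P,Q)$ is linked and $P\cap Q=\emptyset$, then $P$ and $Q$ are the columns of a wicket. Conversely, if $H$ contains a wicket or a triangle, then it has a linked pair with $P\ne Q$.
\end{lem}

\begin{proof}
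A linked pair comes with edges $(a,b',c'')$, $(a'',b,c')$ and $(a',b'',c)$. If $c''=c$, then the first of these equals $P$ by linearity, so $b'=b$. If $c''=c'$, then it equals $Q$, so $a=a'$. The same applies to $a''$ and $b''$. Hence, when $P$ and $Q$ are disjoint, the nine vertices are distinct and the three edges are the rows of a wicket.

In a wicket with columns $P$ and $Q$, the rows match each vertex of $P$ to a vertex of $Q$ in another class. This defines a permutation of the three classes without a fixed point, which is a 3-cycle. So $(P,Q)$ or $(Q,P)$ is linked. In a triangle, the three vertices of degree two lie in different classes, say they are $a,b',c$. Its edges $P=(a,b,c)$ and $Q=(a',b',c)$ are then linked.
\end{proof}

For Theorem \ref{Upper} we need a one-sided form of the weak regularity lemma of Frieze and Kannan \cite{FK}. If $\cQ$ is a partition of $B$, then $\cQ(y)$ is the part containing $y$. For a function $F$ on $Y\times B$, let $F_\cQ(x,y)$ be the average of $F(x,\cdot)$ over $\cQ(y)$.

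\begin{lem}\label{Weak}
Let $|Y|,|B|\le n$, let $F:Y\times B\to\{0,1\}$ and let $\kappa>0$. Every partition $\cP$ of $B$ has a refinement $\cQ$ with $|\cQ|\le2^{1/\kappa^2}|\cP|$ such that
\[
\Big|\sum_{x\in Y,\,y\in B}f(x)g(y)\big(F(x,y)-F_\cQ(x,y)\big)\Big|\le\kappa n^2
\]
for all $f:Y\to[0,1]$ and $g:B\to[0,1]$.
\end{lem}

\begin{proof}
Start with $\cQ=\cP$. If the inequality fails, then by bilinearity it fails for the indicator functions of some sets $Y'$ and $B'$. Let $\cQ'$ be obtained by splitting every part along $B'$. The sums of $F$ and of $F_{\cQ'}$ over $Y'\times B'$ are equal, so Cauchy--Schwarz gives $\sum(F_{\cQ'}-F_\cQ)^2>\kappa^2n^2$. By orthogonality, the left side equals $\sum F_{\cQ'}^2-\sum F_\cQ^2$. Since $0\le\sum F_\cQ^2\le n^2$, there are fewer than $1/\kappa^2$ such steps, and each at most doubles the number of parts.
\end{proof}

We write $X\approx_sY$ if the laws of the random variables $X$ and $Y$ have total variation distance at most $s$. This relation survives applying the same random map to both sides. Mutual information, denoted by $I$, is taken with natural logarithms. Pinsker's and Jensen's inequalities give
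\begin{equation}\label{Pinsker}
\mathbb E\,d_{TV}\big(\mathrm{law}(Y\mid X,Z),\ \mathrm{law}(Y\mid Z)\big)\le\sqrt{I(X;Y\mid Z)/2}.
\end{equation}

\subsection{Proof of Theorem \ref{Upper}}

Using entropy to measure the progress of a regularization is an idea from Tao \cite{Tao} and Fox \cite{Fox}. The point here is that only one vertex class has to be partitioned, and that a single iteration controls all three rows of the wicket.

\begin{proof}
Suppose first that $H$ is 3-partite and linear, with classes $A,B,C$ of size at most $n$ and with exactly $m=\delta n^2>0$ edges. We show that $H$ has at least $n^4/\Tow(O(\ln(2/\delta)))$ linked pairs.

Let $F$ on $A\times B$ and $G$ on $C\times B$ be the indicator functions of the relation $\sim$. For $x\in A\cup C$ and $U\subseteq B$, let $d(x,U)$ be the number of $y\in U$ with $x\sim y$. Put $\eta=1/24$. The argument has six steps.

\begin{enumerate}[leftmargin=*,itemsep=6pt]
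\item {\em A stable partition.} Let $e=(a,b,c)$ be a uniformly random edge. Any two of its vertices determine it, so $I(a;b)$ and $I(c;b)$ are at most $2\ln n-\ln m=\ln(1/\delta)$. Hence, for every partition $\cP$ of $B$, the quantity
\[
\Phi(\cP)=I(a;\cP(b))+I(c;\cP(b))
\]
lies between $0$ and $2\ln(1/\delta)$.

Given $\cP$, with $K$ parts, we choose two refinements of $\cP$ by Lemma \ref{Weak}:
\[
\cQ\ \text{ for $G$, with }\ \kappa_1=\frac{\eta^4\delta^5}{4K^2},
\qquad
\cR\ \text{ for $F$, with }\ \kappa_2=\frac{\eta^2\delta^2}{K|\cQ|}.
\]
If $\Phi(\cQ)$ or $\Phi(\cR)$ exceeds $\Phi(\cP)+2\eta^2$, we replace $\cP$ by that refinement and repeat. Starting from the trivial partition, we stop after at most $\eta^{-2}\ln(1/\delta)$ replacements. By the chain rule, the final partitions satisfy
\begin{equation}\label{Stable}
I(c;\cQ(b)\mid\cP(b))\le2\eta^2,\qquad I(a;\cR(b)\mid\cP(b))\le2\eta^2.
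\end{equation}
To bound their size, put $t=K/(\eta\delta)\ge24$. Then $1/\kappa_1\le t^6$, $|\cQ|\le2^{t^{13}}$ and $1/\kappa_2\le2^{t^{14}}$. So one replacement increases $t$ to at most $2^{2^{t^{15}}}$, and at the end
\begin{equation}\label{Size}
1/\kappa_1\le\Tow(O(\ln(2/\delta))).
\end{equation}
From now on $\cP,\cQ,\cR$ are fixed. We will find $\kappa_1n^4$ linked pairs.

\item {\em Two edges through a vertex.} Put $U=\cP(b)$ and $V=\cQ(b)$. Given $e$, choose $b'$ uniformly from the vertices $y\in U$ with $a\sim y$, and let $e'=(a,b',c')$ be the edge containing $a$ and $b'$. We allow $e'=e$. Every possible outcome $(e,e')$ has probability $1/(m\,d(a,U))$. This is symmetric in $e$ and $e'$, so $(U,c')$ has the same law as $(U,c)$.

Put $w=(b',c)$, and note that $w$ determines $U=\cP(b')$. By linearity, the outcome is determined by $(w,b)$, and also by $(w,c')$.

Let $D=\eta\delta n/K$. Call $e$ {\em light} if $d(a,U)<D$. There are at most $nK$ pairs $(a,U)$, so
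\[
\Prob(e\text{ is light})\le nKD/m=\eta.
\]
An outcome in which $e$ is not light has probability at most $1/(mD)$.

\item {\em Resampling $b'$.} Given $e$, we define two more random vertices of $U$. Each is obtained by choosing a part $R\subseteq U$ of $\cR$, and then a uniform element of $R$. For $\tilde b$, the part $R$ is chosen with probability
\[
\Prob(\cR(b)=R\mid a,U)=d(a,R)/d(a,U).
\]
For $\hat b$, it is chosen with probability $\Prob(\cR(b)=R\mid U)$. By \eqref{Pinsker} and \eqref{Stable}, we have $(e,\tilde b)\approx_\eta(e,\hat b)$.

To compare $b'$ with $\tilde b$, note that for $y\in U$,
\[
\Prob(b'=y\mid e)=\frac{F(a,y)}{d(a,U)},\qquad
\Prob(\tilde b=y\mid e)=\frac{F_\cR(a,y)}{d(a,U)}.
\]
Fix $z\in C$ and a part $v\in\cQ$, and let $u\in\cP$ be the part containing $v$. For $x\in A$, put $f_{v,z}(x)=D/d(x,u)$ if $d(x,u)\ge D$ and some edge $(x,y,z)$ has $y\in v$. Otherwise put $f_{v,z}(x)=0$. Then $0\le f_{v,z}\le1$, and for $y\in u$,
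\[
\Prob(V=v,\ c=z,\ b'=y,\ e\text{ not light})=\frac1{mD}\sum_{x\in A}f_{v,z}(x)F(x,y).
\]
The same formula holds with $\tilde b$ and $F_\cR$ in place of $b'$ and $F$. Separating the vertices $y$ by the sign of the inner sum, the choice of $\cR$ gives
\[
\sum_{y\in u}\Big|\sum_{x\in A}f_{v,z}(x)\big(F(x,y)-F_\cR(x,y)\big)\Big|\le2\kappa_2n^2.
\]
We sum over $v$ and $z$. The total variation distance between $(V,c,b')$ and $(V,c,\tilde b)$ is at most
\[
\Prob(e\text{ is light})+\frac12\cdot|\cQ|\,n\cdot\frac{2\kappa_2n^2}{mD}\le2\eta.
\]
Altogether,
\begin{equation}\label{Three}
(V,c,b')\approx_{3\eta}(V,c,\hat b).
\end{equation}

\item {\em Resampling $V$.} Let $\hat V$ be drawn from the conditional law of $V$ given $U$, independently of everything else given $U$. By \eqref{Pinsker} and \eqref{Stable},
\begin{equation}\label{One}
(V,c)\approx_\eta(\hat V,c).
\end{equation}
Each of $V$ and $\hat V$ determines $U$, and $\hat b$ is generated from $U$ alone. So \eqref{One} gives $(V,c,\hat b)\approx_\eta(\hat V,c,\hat b)$. Resampling the first coordinate on both sides of \eqref{Three} gives $(\hat V,c,b')\approx_{3\eta}(\hat V,c,\hat b)$. Together with \eqref{Three}, these two relations show that
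\begin{equation}\label{Seven}
(V,w)\approx_{7\eta}(\hat V,w).
\end{equation}

\item {\em Two copies.} Now sample $w$, and then two outcomes of step (2) that are conditionally independent given $w$. We mark them with the subscripts $1$ and $2$. The pair $(V_1,c_2')$ is obtained from $(V_1,w)$ by replacing $w$ with a sample from the law of $c'$ given $w$. The same random map takes $(\hat V,w)$ to a pair distributed as $(\hat V,c')$. This pair has the law of $(\hat V,c)$, because $(U,c')$ and $(U,c)$ have the same law. By \eqref{Seven} and \eqref{One},
\begin{equation}\label{Eight}
(V_1,c_2')\approx_{8\eta}(V,c).
\end{equation}

The value $G_\cQ(c,b)=d(c,V)/|V|$ depends only on $(V,c)$. It is less than $\eta\delta$ with probability at most
\[
\frac1m\sum_{z\in C}\sum_{v\in\cQ}\eta\delta|v|\le\eta.
\]
By \eqref{Eight}, we have $G_\cQ(c_2',b_1)<\eta\delta$ with probability at most $9\eta$. Call a value of $w$ {\em rare} if its probability is less than $\eta/n^2$. Then $w$ is rare with probability at most $\eta$. So with probability at least $1-12\eta=1/2$, all of the following hold:
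\[
G_\cQ(c_2',b_1)\ge\eta\delta,\qquad e_1\text{ and }e_2\text{ are not light},\qquad w\text{ is not rare}.
\]
Any one pair of outcomes with these properties has probability at most
\[
\frac1{(mD)^2}\cdot\frac{n^2}{\eta}=\frac{K^2}{\eta^3\delta^4n^4}.
\]
Hence there are at least $\eta^3\delta^4n^4/(2K^2)$ such pairs, and each is determined by $(w,b_1,c_2')$.

\item {\em Counting.} For every possible value of $w$, let $X_w\subseteq B$ and $Y_w\subseteq C$ be the sets of values that $b$ and $c'$ can take given $w$. By step (5),
\[
\sum_w\sum_{y\in X_w,\,z\in Y_w}G_\cQ(z,y)\ge\eta\delta\cdot\frac{\eta^3\delta^4n^4}{2K^2}=2\kappa_1n^4.
\]
There are at most $n^2$ values of $w$. By the choice of $\cQ$, replacing $G_\cQ$ with $G$ changes each inner sum by at most $\kappa_1n^2$. So there are at least $\kappa_1n^4$ triples $(w,y,z)$ with $y\in X_w$, $z\in Y_w$ and $y\sim z$.

Take such a triple, and write $w=(b',c)$. Since $y\in X_w$, there is an edge $P=(a_1,y,c)$ with $a_1\sim b'$. Since $z\in Y_w$, there is an edge $Q=(a_2,b',z)$ with $c\sim a_2$. As $y\sim z$, the pair $(P,Q)$ is linked. It determines the triple, so $H$ has at least $\kappa_1n^4$ linked pairs.
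\end{enumerate}

\medskip
\noindent
Now let an arbitrary linear hypergraph with $n$ vertices and at least $\delta n^2$ edges be given. A random partition of its vertices into three classes shows that it has a 3-partite subhypergraph with at least $\frac29\delta n^2$ edges. By \eqref{Size}, this subhypergraph has at least $n^4/T_0$ linked pairs, where $T_0=\Tow(O(\ln(2/\delta)))$. At most $3n^3$ ordered pairs of edges have a common vertex. So if $n\ge6T_0$, then at least $n^4/(2T_0)$ linked pairs are disjoint, and Lemma \ref{Linked} gives at least $n^4/(4T_0)$ wickets. It remains to choose $M$ so that $T\ge6T_0$.

Finally, a wicket-free linear hypergraph with $\delta n^2$ edges must have $n<T$. This means that $\log^*n\le M\ln(2/\delta)+1$, which is the stated bound on $ex_L(n,W)$.
\end{proof}

\subsection{Proof of Theorem \ref{Lower}}

Let $\omega=e^{2\pi i/3}$. F\"uhrer and Solymosi \cite{FS} proposed running the Ruzsa--Szemer\'edi construction over the Eisenstein integers $\Z[\omega]$, with a set $S$ containing no equilateral triangle. That condition forces the three rows of a wicket to use the same element of $S$, but it does not exclude wickets of this special kind. We observe that in these wickets the base points of the edges satisfy a convex equation. They can therefore be removed at almost no cost with Behrend's sphere \cite{Be}.

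\begin{lem}\label{Construction}
Let $S,X\subseteq\Z[\omega]^d$ be finite sets such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $s_0,s_1,s_2\in S$ and $s_0+\omega s_1+\omega^2s_2=0$, then $s_0=s_1=s_2$;
\item if $x_0,x_1,x_2,x\in X$ and $x_0+x_1+x_2=3x$, then $x_0=x_1=x_2=x$.
\end{enumerate}
Let $A,B,C$ be disjoint copies of $X+S$, $X+\omega S$ and $X+\omega^2S$. Then the triples
\[
e(x,s)=(x+s,\ x+\omega s,\ x+\omega^2s),\qquad x\in X,\ s\in S,
\]
form a linear hypergraph with $|X||S|$ edges, with no wicket and no triangle.
\end{lem}

\begin{proof}
Any two vertices of $e(x,s)$ determine $s$ and $x$. This gives linearity and the number of edges. By Lemma \ref{Linked}, it is enough to show that a linked pair $P=e(x,s)$, $Q=e(x',s')$ has $P=Q$.

For $j=0,1,2$ there is an edge $e(x_j,s_j)$ with
\begin{equation}\label{Rows}
x_j+\omega^js_j=x+\omega^js,\qquad x_j+\omega^{j+1}s_j=x'+\omega^{j+1}s'.
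\end{equation}
Subtracting, we get
\begin{equation}\label{Diff}
(1-\omega)\,\omega^js_j=(x-x')+\omega^j(s-\omega s').
\end{equation}
Multiply \eqref{Diff} by $\omega^j$ and sum over $j$. The right side vanishes, so $s_0+\omega^2s_1+\omega s_2=0$. By (i), the three $s_j$ have a common value $\sigma$. Summing \eqref{Diff} itself now gives $x=x'$.

The first equation in \eqref{Rows} reads $x_j=x+\omega^j(s-\sigma)$, so $x_0+x_1+x_2=3x$. By (ii), every $x_j$ equals $x$. Then \eqref{Rows} gives $s=\sigma=s'$, and $P=Q$.
\end{proof}

We obtain $S$ from a cap set by a digit expansion. Lifting by digits is a standard device, see for instance \cite{HS}. Cap sets were also used by Cheong, Pham and Le Quang-Ham \cite{CPL} to avoid equilateral triangles in finite planes.

\begin{proof}[Proof of Theorem \ref{Lower}]
Cartesian powers of a cap set are cap sets. So we can fix $d$ and a cap set $\mathcal C\subseteq\F_3^d$ with
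\[
\beta:=1-\frac1d+\frac{\log_3|\mathcal C|}d>\alpha.
\]
Implied constants below depend on $d$. Let $k$ be a large integer, and put $r=2\cdot3^{k/2}$. Let $\Delta(r)$ be the set of vectors in $\Z[\omega]^d$ whose coordinates all have absolute value at most $r$. Then $|\Delta(r)|$ and $|\Delta(2r)|$ are both $\Theta(3^{kd})$.

\begin{enumerate}[leftmargin=*,itemsep=6pt]
\item {\em The set $S$.} Put $\rho=1-\omega$. Then $|\rho|=\sqrt3$, the ring $\Z[\omega]/(\rho)$ is $\F_3$, and $\omega\equiv1\pmod\rho$. Regard $\mathcal C$ as a subset of $\{-1,0,1\}^d$, and let
\[
S=\Big\{\sum_{t=0}^{k-1}\rho^tv_t\ :\ v_0,\dots,v_{k-1}\in\mathcal C\Big\}\subseteq\Delta(r).
\]
The digits $v_t$ can be recovered one at a time by reducing modulo $\rho$, so $|S|=|\mathcal C|^k$.

Suppose that $s_0+\omega s_1+\omega^2s_2=0$, where $s_0,s_1,s_2\in S$ are not all equal. Let $t$ be the first position at which their digits $v,v',v''$ are not all equal. The earlier digits cancel, because $1+\omega+\omega^2=0$. Dividing by $\rho^t$ and reducing modulo $\rho$ gives $v+v'+v''=0$ in $\F_3^d$. This is impossible in a cap set, so (i) holds.

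\item {\em The set $X$.} For $x\in\Delta(r)$, the squared Euclidean norm $\|x\|^2$ is an integer between $0$ and $dr^2$. Let $X$ be a largest subset of $\Delta(r)$ on which it is constant. Then $|X|=\Omega(3^{k(d-1)})$. If $x_0+x_1+x_2=3x$ in $X$, then
\[
\sum_j\|x_j-x\|^2=\sum_j\|x_j\|^2-3\|x\|^2=0,
\]
so (ii) holds.
\end{enumerate}

\medskip
\noindent
Lemma \ref{Construction} gives a hypergraph with at most $3|\Delta(2r)|$ vertices and with $\Omega(3^{k(d-1)}|\mathcal C|^k)=\Omega(3^{kd\beta})$ edges. Take the largest $k$ with $3|\Delta(2r)|\le n$, and add isolated vertices. Then $3^{kd}=\Theta(n)$, so there are $\Omega(n^\beta)$ edges, which exceeds $n^\alpha$ for large $n$. The numerical bound follows from $\log_32.2202>0.726$.
\end{proof}

\section{Further Remarks}

In a 3-partite linear hypergraph, any five edges on at most nine vertices contain a wicket or a triangle \cite[Claim 1]{FS}. So Theorem \ref{Lower} applies to Conjecture \ref{GLconj} as well.

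\begin{cor}\label{Nine}
For all large $n$ there is a linear hypergraph with $n$ vertices and at least $n^{1.726}$ edges in which no nine vertices span five edges. If Conjecture \ref{GLconj} holds with exponent $\theta$, or if $ex_L(n,W)=O(n^{2-\theta})$, then $\Gamma\le3^{1-\theta}$. In particular, $\theta<0.274$.
\end{cor}

The corresponding inequality in \cite{FS} is $\Gamma\le3^{4(1-\theta)/3}$, which is nontrivial only for $\theta>1/4$. By Corollary \ref{Nine}, every positive $\theta$ would already give $\Gamma<3$, which is the theorem of Ellenberg and Gijswijt \cite{EG}. A bound $ex_L(n,W)=O(n^{1.92})$ would improve their constant.

Lemma \ref{Construction} is also of use with $d=1$. Behrend's construction \cite{Be}, applied to both coordinates of $\Z[\omega]$, gives a set $X\subseteq\Delta(\sqrt n)$ of size $n^{1-o(1)}$ satisfying (ii). So any set $S\subseteq\Delta(\sqrt n)$ without an equilateral triangle gives a wicket-free linear hypergraph with $O(n)$ vertices and $|S|\,n^{1-o(1)}$ edges. If such sets can have $n^{1-o(1)}$ points, then $ex_L(n,W)=n^{2-o(1)}$ and Conjecture \ref{GLconj} is false.

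Our bounds do not determine the order of $ex_L(n,W)$. In particular, we have not been able to decide whether it is $n^{2-o(1)}$ or $O(n^{2-\theta})$ for some $\theta>0$.

\end{document}
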